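\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\s{\sigma}
\def\b{\beta}
\def\l{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{{\cal Q}_\Lambda}
\newcommand{\Av}{{\rm Av}}
\newcommand{\qq}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
{\sc\Large spin-glass stochastic stability:\\ a proof by one laplacian.}\\
\vspace{1cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}
\vskip 1truecm
\begin{abstract}\noindent
We give a short proof of the result of Contucci and Giardin\`a that Gaussian
spin glasses are stochastically stable in $\b$-average, with the bound
$2/|\Lambda|$ and the explicit overlap identities. The zero average
polynomial attached to an observable is recognized as half the Laplacian of
its Gibbs expectation with respect to the couplings. That Laplacian is
computed by expanding a single square. Neither Gaussian integration by parts
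nor a graphical calculus for the replicas is needed.
\end{abstract}
\newpage

\section{Introduction}
Aizenman and Contucci \cite{AC} observed that adding a weak independent copy
of the Hamiltonian to a spin glass amounts to a small change of temperature.
Assuming continuity in the temperature, they deduced that the quenched state
is stable under this deformation, and that each overlap monomial $G$ gives
rise to a polynomial $\Delta G$ of zero average. Contucci and Giardin\`a
\cite{CG1} removed the assumption by averaging over $\b$. They obtained the
rate $|\Lambda|^{-1}$ for all Gaussian models, and identified the resulting
relations with the thermal part of the Ghirlanda-Guerra identities
\cite{G,GG}. Later developments are found in \cite{C,ArC,P}.

Their result has two parts: a bound on the $\b$-average of $\Delta G$, and the
construction of the function $\Delta G$ to which the bound refers. Nearly all
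the work lies in the second. In \cite{CG1,CG2} the temperature derivative is
split into terms with $R$ and $R+1$ replicas, and each is treated by
integration by parts for correlated Gaussian variables. In \cite{AC} the
polynomial comes from two applications of an operator on graphs with a Wick
contraction rule, an approach pursued in \cite{BCK}.

In this paper both parts are read from the heat equation in the space of the
couplings: the bound is its integral, and $\Delta G$ is its right-hand side.
The computation is short because the logarithm of the weight of $R$ replicas
is a linear function minus $R\ln Z$. The number of replicas is then only a
coefficient, and the polynomial appears on expanding a square. The rescaling
of the temperature and the final integration are taken from \cite{AC,CG1};
the simplification is in the computation that lies between them.

Sec.~2 fixes the notation and states the two theorems, and Sec.~3 proves them.
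Sec.~4 gives examples, and Sec.~5 compares the argument with the earlier ones.

\section{Definitions and Results}
Let $\Lambda$ be a finite set of sites and $\Sigma_\Lambda=\{-1,1\}^\Lambda$.
The symbol $\Av$ denotes the average over all Gaussian variables.

\begin{enumerate}
\item Hamiltonian. $\{H_\Lambda(\s)\}_{\s\in\Sigma_\Lambda}$ is a centered
Gaussian family with
\begin{equation}\label{cov}
\Av\big(H_\Lambda(\s)H_\Lambda(\tau)\big)=|\Lambda|\,\Q(\s,\tau),
\qquad \Q(\s,\s)=1 .
\end{equation}
Translation invariance is not required.

\item Deformation. $\{K_\Lambda(\s)\}_{\s\in\Sigma_\Lambda}$ is a centered
Gaussian family with covariance $\Q$, independent of $H_\Lambda$.

\item Deformed quenched state. For $\b,\l\ge0$, let $\Omega_\l$ be the random
state in which the replicas $\s^{(1)},\s^{(2)},\dots$ are independent, each
with weight proportional to $e^{-\b H_\Lambda(\s)+\sqrt\l K_\Lambda(\s)}$.
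We set
\begin{equation}
\qq{-}_\l:=\Av\,\Omega_\l(-).
\end{equation}
The usual quenched state is the case $\l=0$.

\item Observables. The overlaps are $q_{k,l}:=\Q(\s^{(k)},\s^{(l)})$. An
observable is any non-random function $G(\s^{(1)},\dots,\s^{(R)})$ with
$|G|\le1$. This includes the smooth functions of the overlaps used in
\cite{CG1}.

\item Stochastic stability. We write $\Delta G$ for a function of finitely
many replicas such that
\begin{equation}\label{def}
\qq{\Delta G}_\l=\frac{d}{d\l}\qq{G}_\l ,
\end{equation}
with a right derivative at $\l=0$. The existence of the derivative and of
$\Delta G$ is proved below. Stochastic stability is the vanishing of
(\ref{def}) in the thermodynamic limit.
\end{enumerate}

The following are the two theorems of \cite{CG1}.

\begin{theorem}[Stochastic Stability]\label{main}
For every observable $G$, every $\l\ge0$ and all $0\le\b_1\le\b_2$,
\begin{equation}
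\left|\int_{\b_1^2}^{\b_2^2}\qq{\Delta G}_\l\;d\b^2\right|
\le\frac{2}{|\Lambda|}\,.
\end{equation}
\end{theorem}

\begin{theorem}[Zero average Observables]\label{expli}
Eq.~(\ref{def}) holds with
\begin{equation}\label{poly}
2\Delta G=G\,\Bigg[\sum_{\substack{k,l=1\\k\ne l}}^{R}q_{k,l}
-2R\sum_{l=1}^Rq_{l,R+1}+R(R+1)\,q_{R+1,R+2}\Bigg].
\end{equation}
Its average gives the thermal part of the Ghirlanda-Guerra identities: with
$h_l=H_\Lambda(\s^{(l)})/|\Lambda|$,
\begin{equation}\label{thermal}
-2\b\,\qq{\Delta G}_\l=\sum_{l=1}^R
\Av\big(\Omega_\l(h_lG)-\Omega_\l(h_l)\,\Omega_\l(G)\big).
\end{equation}
\end{theorem}

\section{Proof of the results}
The volume is fixed throughout. A covariance matrix is a Gram matrix, so
$\Q(\s,\tau)=v(\s)\cdot v(\tau)$ for some unit vectors $v(\s)\in\R^n$. For
$x\in\R^n$ put
\[
Z=\sum_\s e^{x\cdot v(\s)},\qquad w_\s=\frac{e^{x\cdot v(\s)}}{Z},\qquad
m=\sum_\s w_\s\,v(\s),
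\]
and let $\Omega^x$ be the product state with weights $w_\s$. With $J$ a
standard Gaussian vector in $\R^n$, define
\[
f(x)=\Omega^x(G),\qquad g(t)=\Av f(\sqrt t\,J).
\]
For $t=|\Lambda|\b^2+\l$, the centered Gaussian families
$-\b H_\Lambda+\sqrt\l K_\Lambda$ and $\sqrt t\,J\cdot v$ both have covariance
$t\Q$. Therefore
\begin{equation}\label{scale}
\qq{-}_\l=\Av\,\Omega^{\sqrt t J}(-),\qquad\mbox{and in particular}\qquad
\qq{G}_\l=g\big(|\Lambda|\b^2+\l\big).
\end{equation}

The only other fact we need is the heat equation: $g$ is $C^1$ on
$[0,\infty)$ and, with $\nabla^2=\sum_i\partial^2/\partial x_i^2$,
\begin{equation}\label{heat}
g'(t)=\tfrac12\,\Av\,(\nabla^2f)(\sqrt t\,J).
\end{equation}
We recall its proof. Since $\nabla w_\s=(v(\s)-m)w_\s$, every derivative of
$f$ is a polynomial in the weights, hence bounded. If $J'$ is an independent
copy of $J$, Taylor's formula averaged over $J'$ gives, as
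$\varepsilon\downarrow0$,
\[
g(t+\varepsilon)=\Av f(\sqrt t\,J+\sqrt\varepsilon\,J')
=g(t)+\tfrac\varepsilon2\,\Av\,(\nabla^2f)(\sqrt t\,J)+O(\varepsilon^{3/2}).
\]
The error is uniform in $t\ge0$ and the coefficient of $\varepsilon$ is
continuous in $t$, so (\ref{heat}) follows.

\vspace{0.3cm}\noindent
{\bf Proof of Theorem \ref{main}:} by (\ref{scale}) the integrand is
$g'(|\Lambda|\b^2+\l)$. The integral thus equals
\begin{equation}\label{exact}
\frac{g(|\Lambda|\b_2^2+\l)-g(|\Lambda|\b_1^2+\l)}{|\Lambda|}\,,
\end{equation}
and $|g|\le1$. \qed

\vspace{0.3cm}\noindent
{\bf Proof of Theorem \ref{expli}:} fix the $R$ replicas and write
$v_l=v(\s^{(l)})$. Their joint weight $p$ satisfies
$\ln p=x\cdot\sum_lv_l-R\ln Z$. Since $\nabla\ln Z=m$ and
$\nabla^2\ln Z=1-|m|^2$, we have
\begin{align}
\frac{\nabla^2p}{p}=|\nabla\ln p|^2+\nabla^2\ln p
&=\Big|\sum_lv_l-Rm\Big|^2-R\,(1-|m|^2)\nonumber\\
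&=\sum_{k\ne l}q_{k,l}-2R\sum_lv_l\cdot m+R(R+1)\,|m|^2 .\label{square}
\end{align}
Here $v_l\cdot m$ and $|m|^2$ are the averages of $q_{l,R+1}$ and
$q_{R+1,R+2}$ over two further replicas. Multiplying by $Gp$ and summing over
$\s^{(1)},\dots,\s^{(R)}$ we get
\begin{equation}\label{lap}
\tfrac12\nabla^2f(x)=\Omega^x(\Delta G)
\end{equation}
with $\Delta G$ as in (\ref{poly}). By (\ref{scale}) and (\ref{heat}), this
proves (\ref{def}).

For (\ref{thermal}), differentiate $\qq{G}_\l=g(|\Lambda|\b^2+\l)$ in $\b$.
The right side gives $2\b|\Lambda|\qq{\Delta G}_\l$. The left side gives the
average of
\[
\partial_\b\Omega_\l(G)
=-|\Lambda|\sum_l\big(\Omega_\l(h_lG)-\Omega_\l(h_l)\,\Omega_\l(G)\big),
\]
which is dominated by the integrable variable $2R\max_\s|H_\Lambda(\s)|$. \qed

\vspace{0.3cm}\noindent
{\bf Remark:} Eq.~(\ref{lap}) holds for every value of the couplings, before
any average over the disorder. The Gaussian law is used only through the
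addition of independent variances.

\section{Models}
In the standard models the vectors $v(\s)$ are explicit. For the
Sherrington-Kirkpatrick model \cite{SK} on $N$ sites,
\[
v(\s)=\Big(\frac{\s_i\s_j}{N}\Big)_{i,j=1}^N,\qquad
H_N=-\sqrt N\,J\cdot v,\qquad
\Q(\s,\tau)=\Big(\frac1N\sum_i\s_i\tau_i\Big)^2 .
\]
For the Edwards-Anderson model \cite{EA} with bond set $B$, writing
$\s_b=\s_i\s_j$ for $b=(i,j)$,
\[
v(\s)=\Big(\frac{\s_b}{\sqrt{|B|}}\Big)_{b\in B},\qquad
H_\Lambda=-\sqrt{|\Lambda|}\,J\cdot v,\qquad
\Q(\s,\tau)=\frac1{|B|}\sum_{b\in B}\s_b\tau_b .
\]
For couplings of unit variance one replaces $|\Lambda|$ by $|B|$ everywhere,
since the volume enters only as the constant in (\ref{cov}). In either model
the choice $G=q_{1,2}$ gives Guerra's relation \cite{G} in the form
\[
\left|\int_{\b_1^2}^{\b_2^2}
\qq{\,q_{1,2}^2-4\,q_{1,2}q_{2,3}+3\,q_{1,2}q_{3,4}\,}_\l\;d\b^2\right|
\le\frac2{|\Lambda|}\,.
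\]

For the random energy model the $v(\s)$ are orthonormal. Taking
$G=-\cos(\pi q_{1,2})$ we have $g(0)=2^{1-|\Lambda|}-1$, and $g(t)\to1$ as
$t\to\infty$. By (\ref{exact}), no constant smaller than $2$ is valid in
Theorem~\ref{main} for all models, volumes and intervals.

\section{Comments}
The step from (\ref{scale}) to (\ref{exact}) is the argument of \cite{CG1}
written as one substitution, and we claim no new idea for it. What is removed
is the calculation that turns this bound on a derivative into a statement
about overlaps. The Wick formula, the derivatives with respect to the
individual energies and the separate treatment of $R$ and $R+1$ replicas in
\cite{CG1,CG2} are all replaced by the two lines (\ref{square}).

The closest earlier argument is that of \cite[Secs.~5 and 6]{AC}, reviewed in
\cite{C}. There $\Delta G$ arises as a second derivative in the amplitude of
the deformation, and the Taylor expansion behind (\ref{heat}) is the same
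idea. Differentiating $\ln p$ instead of $p$ is what makes the graph operator
and its contraction rule unnecessary. It also treats all observables and all
$\b,\l\ge0$ together.

The tools themselves are standard. The unit vectors $v(\s)$ are those of the
theory of random overlap structures (see \cite{ArC}). The variance of the
couplings is used as a time in \cite{CN}, and (\ref{heat}) is the simplest
case of Gaussian interpolation \cite{T}. Derivative formulas with the
coefficients of (\ref{poly}) also occur in the cavity method \cite{T,B}.

Finally, Theorem~\ref{main} bounds the modulus of an integral and does not by
itself give stability at a prescribed temperature. For stability at the points
where the limiting free energy is differentiable we refer to \cite{ArC}.

\end{document}
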